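\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Gambar}{\overline{\Gamma}}
\newcommand{\Hnr}{H^1_{\mathrm{nr}}}

\begin{document}

\title[Arithmetic rank bounds via Kummer theory]{Arithmetic rank bounds over
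function fields via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baril Boudreau, Gillibert and Levin used $\ell$-descent to bound the rank of an
abelian variety $A$ with trivial trace over the function field of a curve, and
showed that their bound refines the classical geometric one. Their proof relies
on Poincar\'e duality for constructible sheaves and on the
Grothendieck-Ogg-Shafarevich formula. We give a proof which needs neither. It
consists in tensoring the divisor map of the $\ell$-division curve with
$A[\ell]$, and it works in every characteristic different from $\ell$, wild
ramification included.
\end{abstract}

\maketitle


\section{Introduction}

The first general bound for the rank of an abelian variety over the function
field of a curve is due to Ogg \cite{Ogg} and Shafarevich \cite{Shaf} in the tame
case, and to Grothendieck \cite{Raynaud} in general. To state it, fix a perfect
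field $k$, a smooth projective geometrically integral curve $B$ of genus $g_B$
over $k$, and an abelian variety $A$ over $k(B)$, of dimension $d_A$ and conductor
$\mathfrak{f}_A$. If the $k(B)/k$-trace of $A$ is zero, then
\begin{equation}
\label{eq:geometric}
\rk_\Z A(k(B)) \leq 2d_A(2g_B-2)+\deg(\mathfrak{f}_A).
\end{equation}

This \emph{geometric rank bound} does not distinguish $k$ from its algebraic
closure $\kbar$, and Ulmer \cite[Section~9]{Ulmer} asked for \emph{arithmetic}
refinements which do. Gillibert and Levin \cite{GL} found one for elliptic curves.
Together with Baril Boudreau, they then treated abelian varieties of any dimension
\cite[Theorem~1.1]{BGL}. The purpose of this note is to give a more elementary
proof of the latter result, which reads as follows.

\begin{theorem}[Baril Boudreau, Gillibert, Levin]
\label{thm:main}
Let $k$, $B$ and $A$ be as above, the $k(B)/k$-trace of $A$ being zero, and let
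$\ell$ be a prime invertible in $k$. Write $\A\to B$ for the N\'eron model of $A$
and $\Phi=\A/\A^0$ for its sheaf of components, and put $\Bbar=B\times_k\kbar$.

(i) In terms of \'etale cohomology,
\begin{equation}
\label{eq:arithmetic}
\rk_\Z A(k(B)) \leq \dim_{\F_\ell} H^1(B,\A[\ell])
+\dim_{\F_\ell} H^0(B,\Phi/\ell\Phi).
\end{equation}

(ii) Suppose that $A(\kbar(B))[\ell]=A^t(\kbar(B))[\ell]=0$, where $A^t$ is the
dual of $A$. Then
\begin{equation}
\label{eq:equivariance}
H^1(B,\A[\ell])=H^1(\Bbar,\A[\ell])^{\Gal(\kbar/k)},\qquad
H^0(B,\Phi/\ell\Phi)=H^0(\Bbar,\Phi/\ell\Phi)^{\Gal(\kbar/k)},
\end{equation}
and for $k=\kbar$ the right-hand sides of \eqref{eq:geometric} and
\eqref{eq:arithmetic} are equal.
\end{theorem}

The depth of the theorem lies in its last assertion. In \cite{BGL} this is deduced
from the theory of constructible sheaves on curves: the finiteness and vanishing
theorems, Poincar\'e duality (which shows that $H^2(\Bbar,\A[\ell])=0$), and the
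Grothendieck-Ogg-Shafarevich formula.

We start instead from a classical exact sequence. Let $k=\kbar$, and let $Y\to B$
be the Galois cover, with group $G$, whose function field $L$ is the
$\ell$-division field of $A$. As $k^\times$ and $\Pic^0(Y)$ are divisible, the
sequence of $G$-modules
\begin{equation}
\label{eq:div}
0\longrightarrow \Pic(Y)[\ell]\longrightarrow L^\times/L^{\times\ell}
\xrightarrow{\ \divisor\ } \Div(Y)/\ell\Div(Y)\xrightarrow{\ \deg\ }\F_\ell
\longrightarrow 0
\end{equation}
is exact. The key observation is that, by Tsen's theorem, $H^1(B,\A[\ell])$ is the
kernel of the map $\divisor\otimes_{\F_\ell[G]}A[\ell]$. This has two consequences:
\begin{itemize}
\item the cokernel of this map is $\F_\ell\otimes_{\F_\ell[G]}A[\ell]$, simply
because tensor products are right exact, and so no duality theorem is needed;
\item the dimension of its kernel is then given by a short character computation
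on the single curve $Y$, and so no Euler characteristic formula for sheaves is
needed.
\end{itemize}

Like \cite{BGL}, we use N\'eron models, the Lang-N\'eron theorem and the Weil
pairing. Apart from these and basic Galois cohomology, we quote only Tsen's
theorem, the formulas of Hurwitz and Weil for $Y$, and the first properties of
Brauer characters. All of the latter are already ingredients of the proof of the
Grothendieck-Ogg-Shafarevich formula. \'Etale cohomology occurs only through the
statement of the theorem, as global sections and torsors. Our argument is
comparable in length to \cite[\S\S2.1--2.3]{BGL}; the gain is that this length
now includes the work done there by the quoted theorems.

Several of the ideas are borrowed. The use of Galois cohomology goes back to Ogg
and Shafarevich. Our proofs of (i) and of \eqref{eq:equivariance} are
Galois-theoretic versions of the arguments in \cite{GL,BGL}, where Picard groups of
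curves of torsion points also appear, as a source of upper bounds. Reducing to
constant coefficients on a cover is a familiar d\'evissage. Combining Weil's
formula with the characters of projective modules is Grothendieck's method
\cite{Raynaud}; see also \cite{Illusie,KR}. Our contribution is the direct route
through \eqref{eq:div}. On this route the projective module is just a space of
$1$-cocycles, so that neither perfect complexes nor the Swan representation are
required.


\section{Proofs}

We write $\dim$ for $\dim_{\F_\ell}$, and $X/\ell$ for the cokernel of
multiplication by $\ell$ on an abelian group $X$. Cochains of profinite groups are
continuous. The following notation is fixed throughout.

\begin{enumerate}
\item $K=k(B)$, and $K^s\supset\kbar(B)$ is a separable closure of $K$. We put
$\Gamma=\Gal(K^s/K)$, $\Gambar=\Gal(K^s/\kbar(B))$ and $M=A[\ell](K^s)$.
\item The letter $v$ denotes a closed point of $\Bbar$. We choose an extension of
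$v$ to $K^s$, with inertia group $I_v\subset\Gambar$. The fixed field $K_v$ of
$I_v$ is the fraction field of $\mathcal{O}_v$, the strict henselization at $v$ of
both $B$ and $\Bbar$. The formation of $\A$ commutes with base change to $\Bbar$
and to $\mathcal{O}_v$ \cite[\S7.2]{BLR}.
\item $\A_v$ is the fiber of $\A$ at $v$, an algebraic group over $\kbar$, and
$\Phi_v$ is its finite group of components. The abelian, toric and unipotent ranks
of $\A_v^0$ are $a_v$, $t_v$ and $u_v$; their sum is $d_A$.
\item $L=\kbar(B)(M)$, $G=\Gal(L/\kbar(B))$, and $Y\to\Bbar$ is the corresponding
cover of smooth projective curves. For a closed point $y\in Y$ with uniformizer
$\pi_y$, and $i\geq0$, the ramification group $G_{y,i}$ consists of the
$\sigma\in G$ fixing $y$ with $\ord_y(\sigma\pi_y-\pi_y)>i$. For $i\geq1$ its
order is prime to $\ell$.
\end{enumerate}

By the definition of the conductor (see \cite[\S4]{SGA7} or \cite{BK}), which does
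not depend on $\ell$,
\begin{equation}
\label{eq:conductor}
\deg(\mathfrak{f}_A)=\sum_v(t_v+2u_v+\delta_v),\qquad
\delta_v=\sum_{i\geq1}\frac{|G_{y,i}|}{|G_{y,0}|}\dim (M/M^{G_{y,i}}),
\end{equation}
where $y$ is any of the $|G|/|G_{y,0}|$ points of $Y$ above $v$.

Finally, $\Hnr(\Gamma,-)$ and $\Hnr(\Gambar,-)$ denote the groups of
\emph{unramified} cohomology classes, meaning those whose restriction to every
$I_v$ is zero.


\subsection{$\ell$-descent}

We begin with two standard facts, which translate the theorem into Galois
cohomology.

\begin{lemma}
\label{lem:torsors}
Restriction to the generic point gives isomorphisms
$H^1(B,\A[\ell])\simeq\Hnr(\Gamma,M)$ and
$H^1(\Bbar,\A[\ell])\simeq\Hnr(\Gambar,M)$.
\end{lemma}

\begin{proof}
Let $j:\Spec K\to B$ be the generic point. The N\'eron mapping property gives
$\A[\ell]=j_*M$ as \'etale sheaves. A $j_*M$-torsor $\mathcal{T}$ is determined by
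its generic fiber, since $\mathcal{T}\to j_*j^*\mathcal{T}$ is locally, hence
globally, an isomorphism. Conversely, if $T$ is an $M$-torsor over $K$, then
$j_*T$ is a $j_*M$-torsor exactly when its stalks $T(K_v)$ are all nonempty, that
is, when the class of $T$ is unramified. The same argument applies to $\Bbar$.
\end{proof}

\begin{lemma}
\label{lem:local}
Reduction at $v$ induces an isomorphism $A(K_v)/\ell\simeq\Phi_v/\ell$, and
$$
\dim H^1(I_v,M)=2a_v+t_v+\dim\Phi_v/\ell.
$$
\end{lemma}

\begin{proof}
We follow \cite[\S1]{ST}. The scheme $\A$ is smooth, and multiplication by $\ell$
on it is \'etale \cite[\S7.3, Lemma~2]{BLR}. By Hensel's lemma, the map
$A(K_v)=\A(\mathcal{O}_v)\to\A_v(\kbar)$ is therefore onto, with uniquely
$\ell$-divisible kernel. The group $\A_v^0(\kbar)$ is $\ell$-divisible, and its
$\ell$-torsion has dimension $2a_v+t_v$. The snake lemma now gives the first
assertion, together with
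$$
\dim M^{I_v}=2a_v+t_v+\dim\Phi_v[\ell]=2a_v+t_v+\dim\Phi_v/\ell.
$$
Moreover, $I_v$ has a closed normal subgroup $I'$ of order prime to $\ell$ with
quotient $\Z_\ell$. If $\tau$ is a topological generator of this quotient, then
$M^{I_v}$ and $H^1(I_v,M)$ are the kernel and the cokernel of $\tau-1$ on
$M^{I'}$, so they have the same dimension.
\end{proof}

\begin{lemma}
\label{lem:descent}
The inequality \eqref{eq:arithmetic} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, an element of the kernel of
$A(K)/\ell\to H^0(B,\Phi/\ell\Phi)$ vanishes in every $A(K_v)/\ell$. The Kummer
map $A(K)/\ell\hookrightarrow H^1(\Gamma,M)$ thus embeds this kernel in
$\Hnr(\Gamma,M)=H^1(B,\A[\ell])$. So $\dim A(K)/\ell$ is at most the right-hand
side of \eqref{eq:arithmetic}. As the trace is zero, $A(K)$ is finitely generated
by the Lang-N\'eron theorem \cite[\S7]{Conrad}, whence
$\rk_\Z A(K)\leq\dim A(K)/\ell$.
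\end{proof}


\subsection{Galois equivariance}

\begin{lemma}
\label{lem:equivariance}
If $A(\kbar(B))[\ell]=0$, then the equalities \eqref{eq:equivariance} hold.
\end{lemma}

\begin{proof}
The equality for $H^0$ is Galois descent for the sections of a sheaf. Since
$M^{\Gambar}=0$, the outer terms of the inflation-restriction sequence
$$
H^1(\Gamma/\Gambar,M^{\Gambar})\to H^1(\Gamma,M)\to
H^1(\Gambar,M)^{\Gal(\kbar/k)}\to H^2(\Gamma/\Gambar,M^{\Gambar})
$$
vanish, so the middle map is bijective. All the $I_v$ lie in $\Gambar$, so a class
is unramified if and only if its image is. We conclude by Lemma~\ref{lem:torsors}.
\end{proof}


\subsection{Cohomology of $\A[\ell]$ and divisors on the division curve}

In this subsection $k=\kbar$, so that $\Gamma=\Gambar$. Let $R=\F_\ell[G]$. The
letter $N$ denotes a finite left $R$-module, on which $\Gamma$ acts through $G$.
We pass between left and right $R$-modules by the rule $x\sigma=\sigma^{-1}x$.

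If $F$ is an additive functor from such modules to abelian groups, right
multiplication on $R$ makes $F(R)$ a right $R$-module, and there is a map
\begin{equation}
\label{eq:EW}
F(R)\otimes_RN\longrightarrow F(N),\qquad x\otimes n\longmapsto F(r\mapsto rn)(x),
\end{equation}
natural in $N$ and $F$. It is bijective for free $N$. If $F$ is right exact, a
free presentation shows that it is bijective for all $N$ (this is the
Eilenberg-Watts argument).

By Tsen's theorem, $H^2(\Delta,N)=0$ for every closed subgroup $\Delta$ of
$\Gamma$ \cite[I.3.3 and II.3]{SerreGC}. Hence $H^1(\Delta,-)$ is right exact.
Moreover, the functor of cocycles $Z^1(\Delta,-)$ is exact. Indeed, left exactness
is clear, and a cocycle with values in $N/N'$ lifts to a cochain $c$ with values
in $N$. Then $dc=db$ for some cochain $b$ with values in $N'$, because
$H^2(\Delta,N')=0$, and $c-b$ is a cocycle lifting the given one.

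Consider the restriction map
$$
\rho_N:H^1(\Gamma,N)\longrightarrow\bigoplus_vH^1(I_v,N).
$$
It lands in the direct sum because a cocycle vanishes on some open normal
subgroup, which contains almost all the $I_v$.

\begin{lemma}
\label{lem:tensor}
The map $\rho_N$ is obtained by applying $-\otimes_RN$ to
$\divisor:L^\times/\ell\to\Div(Y)/\ell$. The summand $H^1(I_v,N)$ corresponds to
the divisors supported above $v$.
\end{lemma}

\begin{proof}
The source and target of $\rho_N$ are right exact in $N$, so by \eqref{eq:EW} it
suffices to identify $\rho_R$ with $\divisor$, as a map of right $R$-modules. Fix
an isomorphism $\mu_\ell(k)\simeq\F_\ell$. The isomorphism
$$
L\otimes_KK^s\simeq\prod_{g\in G}K^s,\qquad x\otimes a\mapsto(g(x)a)_g,
$$
identifies $\mu_\ell(L\otimes_KK^s)$ with $R$. The action of $\Gamma$ on $K^s$
becomes left multiplication, and the action of $\sigma\in G$ on $L$ becomes right
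multiplication by $\sigma^{-1}$. The Kummer sequence of $(L\otimes_KK^s)^\times$
and Hilbert's Theorem~90 therefore give compatible isomorphisms of right
$R$-modules
$$
H^1(\Gamma,R)\simeq L^\times/\ell,\qquad
H^1(I_v,R)\simeq(L\otimes_KK_v)^\times/\ell=\bigoplus_{y\mid v}L_y^\times/\ell,
$$
where $L_y$ is the henselization of $L$ at $y$. By Hensel's lemma, $\ord_y$
induces an isomorphism $L_y^\times/\ell\simeq\F_\ell$.
\end{proof}

Choose a nonempty finite set $S$ of closed points of $B$ containing those of bad
reduction, and let $S_Y$ be its preimage in $Y$. For $v\notin S$ the group $I_v$
has trivial image in $G$, so that $H^1(I_v,N)=Z^1(I_v,N)$. Put
$$
Z(N)=\{c\in Z^1(\Gamma,N)\ :\ c|_{I_v}=0\text{ for all }v\notin S\}.
$$
The coboundary and restriction maps form a complex
$$
C(N):\qquad N\longrightarrow Z(N)\longrightarrow\bigoplus_{v\in S}H^1(I_v,N).
$$
We shall use it twice, first for $N=R$ and then for $N=M$.

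\begin{lemma}
\label{lem:complex}
\begin{enumerate}
\item[(i)] From left to right, the cohomology groups of $C(N)$ are $N^G$,
$\Hnr(\Gamma,N)$ and $N_G=\F_\ell\otimes_RN$, functorially in $N$.
\item[(ii)] The $R$-module $P=Z(R)$ is finite and projective, and
$Z(N)=P\otimes_RN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho'_N:H^1(\Gamma,N)\to\bigoplus_{v\notin S}H^1(I_v,N)$ be the part of
$\rho_N$ outside $S$. A divisor on $Y\setminus S_Y$ can be given degree zero by
adding a multiple of a point of $S_Y$, so \eqref{eq:div} shows that $\rho'_R$ is
surjective. It also shows that $\rho_R$ has cokernel $\F_\ell$. By
Lemma~\ref{lem:tensor} and the right exactness of $-\otimes_RN$, the map $\rho'_N$
is surjective and $\rho_N$ has cokernel $N_G$.

(i) The first map of $C(N)$ has kernel $N^G$ and cokernel $\ker\rho'_N$. The
induced map $\ker\rho'_N\to\bigoplus_{v\in S}H^1(I_v,N)$ has the same kernel as
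$\rho_N$. Since $\rho'_N$ is surjective, it also has the same cokernel.

(ii) The surjectivity of $\rho'_N$ gives an exact sequence
$$
0\longrightarrow Z(N)\longrightarrow Z^1(\Gamma,N)\longrightarrow
\bigoplus_{v\notin S}Z^1(I_v,N)\longrightarrow0.
$$
The last two terms are exact functors of $N$, hence so is $Z$, by the snake lemma.
Thus $Z(N)=P\otimes_RN$ by \eqref{eq:EW}. The module $P$ is finite, because the
outer terms of $C(R)$ and its middle cohomology $\ker\rho_R=\Pic(Y)[\ell]$ are
finite. Finally, if $\vee$ denotes the $\F_\ell$-dual, then
$\Hom_R(P,N^\vee)=Z(N)^\vee$ is exact in $N$, so $P$ is projective.
\end{proof}

To compute $\dim Z(M)$ we recall two classical tools. The first is the Brauer
character $\beta_N$. It is defined on the set $G_{\mathrm{reg}}$ of elements of
order prime to $\ell$, and $\beta_N(\sigma)\in\overline{\Q}_\ell$ is the sum of
the Teichm\"uller lifts of the eigenvalues of $\sigma$ on $N$. It is additive in
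exact sequences, and if $N$ is the reduction of a $\Z_\ell[G]$-lattice, it is
given by the trace on that lattice. For $P$ finite projective, and for a subgroup
$H\subset G$ of order prime to $\ell$, one has \cite[\S18.1]{SerreLR}
\begin{equation}
\label{eq:Brauer}
|G|\dim (P\otimes_RN)=\sum_{\sigma\in G_{\mathrm{reg}}}\beta_P(\sigma)\beta_N(\sigma),
\qquad
|H|\dim N^H=\sum_{\sigma\in H}\beta_N(\sigma).
\end{equation}
(The first equality is the usual formula for $\dim\Hom_R(P,N^\vee)$.)

The second is the character of $G$ on the Tate module $T_\ell$ of the Jacobian of
$Y$, a lattice of rank $2g_Y$ with reduction $\Pic(Y)[\ell]$. Hurwitz's genus
formula and Weil's fixed point formula state that
\begin{align}
2g_Y-2&=|G|(2g_B-2)+\sum_y\sum_{i\geq0}(|G_{y,i}|-1),\label{eq:Hurwitz}\\
2-\tr(\sigma\mid T_\ell)&=\sum_{\sigma y=y}\ord_y(\sigma\pi_y-\pi_y)
\qquad(\sigma\neq1);\label{eq:Weil}
\end{align}
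see \cite[VI, \S4]{SerreLF} and \cite[\S11]{MilneJV}.

\begin{lemma}
\label{lem:count}
We have $\dim Z(M)=2d_A(2g_B-1+|S|)+\sum_v\delta_v$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tensor} and \ref{lem:complex}, the complex of $G$-modules
$C(R)$ has terms $R$, $P$, $\F_\ell[S_Y]$, and cohomology $\F_\ell$,
$\Pic(Y)[\ell]$, $\F_\ell$. Therefore, for $\sigma\in G_{\mathrm{reg}}$,
$$
\beta_P(\sigma)=\beta_R(\sigma)+\#\{y\in S_Y:\sigma y=y\}+\tr(\sigma\mid T_\ell)-2.
$$
If $\sigma\neq1$, then $\beta_R(\sigma)=0$, every fixed point $y$ of $\sigma$ lies
in $S_Y$, and $\ord_y(\sigma\pi_y-\pi_y)-1$ is the number of $i\geq1$ such that
$\sigma\in G_{y,i}$. So \eqref{eq:Weil} gives
$$
\beta_P(\sigma)=-\#\{(y,i):i\geq1,\ \sigma\in G_{y,i}\}.
$$
For $\sigma=1$, \eqref{eq:Hurwitz} and the equality
$\sum_{y\in S_Y}|G_{y,0}|=|G||S|$ give
$$
\beta_P(1)=|G|(2g_B-1+|S|)+\sum_y\sum_{i\geq1}(|G_{y,i}|-1).
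$$
We substitute these values in the first formula of \eqref{eq:Brauer}. Since
$Z(M)=P\otimes_RM$, and $G_{y,i}\subset G_{\mathrm{reg}}$ for $i\geq1$, we obtain
$$
\dim Z(M)=(2g_B-1+|S|)\dim M+\frac{1}{|G|}\sum_y\sum_{i\geq1}
\sum_{\sigma\in G_{y,i}}\bigl(\dim M-\beta_M(\sigma)\bigr).
$$
By the second formula of \eqref{eq:Brauer}, the innermost sum is
$|G_{y,i}|\dim(M/M^{G_{y,i}})$. In view of \eqref{eq:conductor}, the
$|G|/|G_{y,0}|$ points above a given $v$ together contribute $\delta_v$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:descent}, and \eqref{eq:equivariance} is
Lemma~\ref{lem:equivariance}. It remains to compare the two bounds when $k=\kbar$.
The terms of $C(M)$ and its cohomology groups have the same alternating sum of
dimensions. By Lemmas~\ref{lem:torsors} and \ref{lem:complex}, this reads
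$$
\dim H^1(B,\A[\ell])=\dim Z(M)-2d_A-\sum_{v\in S}\dim H^1(I_v,M)+\dim M^G+\dim M_G.
$$
By Lemma~\ref{lem:local}, we have
$2d_A-\dim H^1(I_v,M)=t_v+2u_v-\dim\Phi_v/\ell$. Outside $S$, all of $t_v$, $u_v$,
$\delta_v$ and $\Phi_v$ vanish. Hence Lemma~\ref{lem:count} and
\eqref{eq:conductor} yield
\begin{equation}
\label{eq:exact}
\dim H^1(B,\A[\ell])+\dim H^0(B,\Phi/\ell\Phi)
=2d_A(2g_B-2)+\deg(\mathfrak{f}_A)+\dim M^G+\dim M_G.
\end{equation}
Now $M^G=A(K)[\ell]$ and, since $\mu_\ell\subset k$, the Weil pairing gives
$\Hom(M_G,\mu_\ell)=\Hom(M,\mu_\ell)^\Gamma=A^t(K)[\ell]$. Both groups are zero
under the hypothesis of (ii), and the theorem follows.
\end{proof}

\begin{remark}
\begin{enumerate}
\item No hypothesis on torsion was used to obtain \eqref{eq:exact}. So, for
$k=\kbar$, the hypothesis of Theorem~\ref{thm:main}~(ii) is necessary as well as
sufficient for the two bounds to agree. Formula \eqref{eq:exact} can also be
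deduced from the theorems quoted in \cite{BGL}.
\item The inequality \eqref{eq:geometric} was not used either, and it is a
consequence of the above. Indeed, $A$ and $A^t$ still have zero trace over $\kbar$
\cite[\S6]{Conrad}, so by the Lang-N\'eron theorem the hypothesis of (ii) holds
for $\ell$ large. It then suffices to apply Theorem~\ref{thm:main} over $\kbar$.
\end{enumerate}
\end{remark}


\end{document}
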